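\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\Spread}{\mathit{Spread}}

\begin{document}

\title{Negative examples for competitive equilibrium\\ with perturbed budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study competitive equilibria in markets with indivisible goods, additive valuation functions, and budgets of artificial money. Babaioff, Nisan and Talgam-Cohen [MOR, 2021] prove that two agents have an equilibrium whenever their budgets are almost (but not exactly) equal, and ask whether this extends to more agents. We show that it fails for every number $n \ge 3$ of agents, even if they all have the same valuation function. For three agents, eight items suffice.

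We then ask how far the budgets need to be moved. For agents with equal entitlements, we design markets in which every equilibrium has a budget that is at least $2 - O(\frac{1}{n})$ times another budget, and we show that a factor of $2n+2$ always suffices.

For agents with unequal entitlements, no factor suffices. For every $\rho$, we design a market with four agents that has no equilibrium whose budgets are within a factor $\rho$ of the entitlements.
\end{abstract}

\section{Introduction}

A {\em market} consists of $m$ indivisible items and $n$ agents with nonnegative additive valuation functions. Each agent is given a budget of artificial money, which is of no use to her except for buying items. A {\em competitive equilibrium} prices the items and allocates all of them, so that every agent holds a best bundle among those that she can afford. Giving the agents budgets equal to their entitlements and computing an equilibrium is a classical way of dividing goods fairly.

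With indivisible items an equilibrium need not exist, as is seen by offering one item to two agents with equal budgets. That example disappears if one of the budgets is changed by an arbitrarily small amount. Budish~\cite{Budish11} showed that with almost equal budgets the market can always be cleared approximately. Babaioff, Nisan and Talgam-Cohen~\cite{BNT21} showed that for two additive agents it can be cleared exactly. Their Open Problem~1 asks whether an equilibrium with almost equal budgets exists also for $n > 2$ additive agents. More generally, one may hope that for arbitrary entitlements, a modest change in the budgets restores the existence of an equilibrium.

We answer the question of~\cite{BNT21} in the negative, for every $n \ge 3$. Moreover, the required change in the budgets is large. With equal entitlements, some agent may need to be given nearly twice the budget of another agent. With unequal entitlements, the required change is not bounded by any function of $n$.

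Our argument for three agents resembles the method by which Kurokawa, Procaccia and Wang~\cite{KPW18} and Feige, Sapir and Tauber~\cite{FST21} construct instances with no maximin share (MMS) allocation. For each agent one exhibits {\em good} bundles that cover the items evenly (the rows or the columns of a matrix). The item values are chosen so that, for arithmetic reasons, no single partition serves all agents. An even cover also carries information about prices, since one of its bundles costs no more than the average. However, a partition into $n$ bundles is too tight for our purpose: an agent with slightly less than a $\frac{1}{n}$ fraction of the money might afford none of them. We therefore use covers that have room to spare, together with an arithmetic obstruction. This gives our smallest example. The larger bounds combine the same averaging of prices with a new ingredient, a {\em ladder} of items along which a price imbalance accumulates.

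\subsection{Our results}

Let $E = (E_1, \ldots, E_n)$ be a vector of positive entitlements. We denote by $\Spread(E)$ the infimum of those $\rho \ge 1$ for which every market with $n$ agents has an equilibrium with some budgets satisfying $E_i \le b_i \le \rho E_i$ for all $i$. The budgets may be chosen after seeing the valuation functions. If no such $\rho$ exists then $\Spread(E) = \infty$. For $n$ equal entitlements we write $\Spread(n)$. The result of~\cite{BNT21} gives $\Spread(2) = 1$, and a positive answer to their question would give $\Spread(n) = 1$.

\begin{theorem}
\label{thm:three}
There is a market with eight items and three agents who share one valuation function, that has no equilibrium if the largest budget is at most $\frac{17}{16}$ times the smallest one. Thus
$$\Spread(3) \ge \frac{17}{16}.$$
\end{theorem}

Theorem~\ref{thm:three} also shows that three additive agents need not have an equilibrium for almost all budget vectors, a case left open by Segal-Halevi~\cite{SH20}. The next theorem extends it to every $n$. It excludes not only almost equal budgets, but all budget vectors without a sizable jump.

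\begin{theorem}
\label{thm:identical}
For every $n \ge 3$, there is a market with $n+5$ items and $n$ agents who share one valuation function, that has no equilibrium for any budgets $b_1 \ge \ldots \ge b_n$ satisfying $b_k - b_{k+1} \le \frac{b_n}{100}$ for all $k < n$.
\end{theorem}

Consequently, choosing the budgets at random does not help, even if they come from a wide range.

\begin{corollary}
\label{cor:random}
Fix $K > 1$, and draw the budgets independently and uniformly from $[1,K]$. Then the market of Theorem~\ref{thm:identical} has an equilibrium with probability $e^{-\Omega(n)}$.
\end{corollary}

When valuation functions are allowed to differ, the necessary inequality among the budgets is much larger.

\begin{theorem}
\label{thm:two}
For every $n \ge 6$ and every $\rho < 2 - \frac{1}{\lfloor n/2 \rfloor - 1}$, there is a market with $n$ agents that has no equilibrium with all budgets in $[1,\rho]$. Thus
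$$\Spread(n) \ge 2 - \frac{1}{\lfloor n/2 \rfloor - 1}.$$
\end{theorem}

Our strongest negative result concerns unequal entitlements.

\begin{theorem}
\label{thm:unbounded}
For every $n \ge 4$ and every $\rho \ge 1$, there are entitlements $E$ and a market with $n$ agents that has no equilibrium with budgets satisfying $E_i \le b_i \le \rho E_i$ for all $i$. Thus, already for four agents,
$$\sup_E \Spread(E) = \infty.$$
\end{theorem}

Unequal entitlements are essential in Theorem~\ref{thm:unbounded}, as the following positive result shows.

\begin{theorem}
\label{thm:upper}
Every market with $n$ agents has an equilibrium for some budgets in $[1, 2n+2]$. Thus
$$\Spread(n) \le 2n+2.$$
\end{theorem}

All our negative examples survive small perturbations of the item values (Proposition~\ref{pro:refine}), so they do not depend on ties or on items of value zero. None of the proofs is computer assisted.

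\subsection{Related work}

We review work on equilibria with indivisible items and artificial money, and then the work on the MMS that is closest to our constructions.

Almost equal budgets were introduced by Budish~\cite{Budish11}, whose theorem allows general preferences, at the cost of an error in market clearing. Exact equilibria with perturbed budgets were studied in~\cite{BNT21}. That paper proves existence for two additive agents with almost equal budgets, and for two agents with the same additive valuation function and generic budgets. Theorem~\ref{thm:three} shows that neither result extends to three agents, even if both assumptions are made together. The companion paper~\cite{BNT19} gives a negative example with two agents and five items, for valuations that are not additive.

The closest earlier negative result is due to Segal-Halevi~\cite{SH20}. He shows that four additive agents and four items may have no equilibrium on a set of budget vectors of positive measure. As noted in~\cite{BNT21}, this does not cover almost equal budgets. He also shows that three additive agents and four items have an equilibrium for almost all budgets, and leaves open the case of more items. Both~\cite{BNT21} and~\cite{SH20} also ask about two additive agents with different valuations and arbitrary generic budgets. We do not treat that case.

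Barman and Krishnamurthy~\cite{BK19} show that an exact equilibrium can be obtained by changing each budget by at most the largest price in the equilibrium for divisible items. This is an additive guarantee, and a budget may drop to zero. Our bounds concern multiplicative changes. Theorem~\ref{thm:upper} is derived from the market algorithm of Barman, Krishnamurthy and Vaish~\cite{BKV18}.

Instances with no MMS allocation were first given in~\cite{KPW18}. Feige, Sapir and Tauber~\cite{FST21} gave smaller instances and larger gaps, using modular arithmetic to restrict the partitions into good bundles. They also used auxiliary items to increase the number of agents, as we do in Section~\ref{sec:identical}. Their examples do not answer the question of~\cite{BNT21}, because an equilibrium with almost equal budgets is only guaranteed to give each agent her 1-out-of-$(n+1)$ maximin share~\cite{Budish11}. In the other direction, the markets of Theorems~\ref{thm:three} and~\ref{thm:identical} have identical valuations, and hence do have MMS allocations. The use of even covers in place of partitions is familiar from the $\ell$-out-of-$d$ share of~\cite{BNT21} and from the anyprice share of Babaioff, Ezra and Feige~\cite{BEF21}.

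Recent work shows that the losses associated with the MMS vanish as $n$ grows. The best approximation ratio tends to~1~\cite{LLTWZ26}, though the loss can be $\Omega(\frac{1}{\log n})$~\cite{FG26}, and the 1-out-of-$(1+o(1))n$ share can be guaranteed~\cite{EG26}. Theorems~\ref{thm:identical} and~\ref{thm:two} show that exact market clearing behaves differently.

\subsection{Preliminaries}

Agent $i$ has an additive valuation function $v_i$ and a budget $b_i > 0$. An allocation $A = (A_1, \ldots, A_n)$ is a partition of all items into (possibly empty) bundles. Prices are nonnegative, and $p(Y)$ denotes the sum of prices of the items in $Y$.

\begin{definition}
An allocation $A$ and prices $p$ form an {\em equilibrium} if for every agent $i$ we have $p(A_i) \le b_i$, and $p(Y) > b_i$ for every bundle $Y$ with $v_i(Y) > v_i(A_i)$.
\end{definition}

Multiplying all prices and all budgets by the same positive number preserves an equilibrium. As every item is allocated, the total price of all items is at most $\sum_i b_i$. The three propositions below are standard, and are included for ease of reference.

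\begin{proposition}
\label{pro:average}
Suppose that a list of $\ell$ subsets of $B$ contains every item of $B$ exactly $c$ times. Then some subset in the list costs at most $\frac{c}{\ell}p(B)$. Likewise, the $k$ cheapest items of $B$ cost at most $\frac{k}{|B|}p(B)$, and the $k$ most expensive ones cost at least this much.
\end{proposition}

\begin{proof}
The average price of a subset in the list is $\frac{c}{\ell}p(B)$. The average price of a subset of size $k$ is $\frac{k}{|B|}p(B)$.
\end{proof}

\begin{proposition}
\label{pro:exchange}
In an equilibrium, if $Y \subseteq A_i$, $Z \cap A_i = \emptyset$ and $v_i(Z) > v_i(Y)$, then $p(Z) > p(Y) + (b_i - p(A_i))$. In particular, $p(Z) > p(Y)$.
\end{proposition}

\begin{proof}
Agent $i$ prefers $(A_i \setminus Y) \cup Z$ to $A_i$, so this bundle costs more than $b_i$.
\end{proof}

We refer to an application of Proposition~\ref{pro:exchange} as an {\em exchange} of $Y$ for $Z$. A valuation function $v'$ {\em refines} $v$ if $v(Y) > v(Z)$ implies $v'(Y) > v'(Z)$. As there are finitely many bundles, every sufficiently small perturbation of $v$ refines $v$.

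\begin{proposition}
\label{pro:refine}
If $v'_i$ refines $v_i$ for every $i$, then an equilibrium for the valuation functions $v'_i$ is also an equilibrium for the valuation functions $v_i$, with the same budgets.
\end{proposition}

\begin{proof}
A bundle that is better than $A_i$ under $v_i$ is also better under $v'_i$, and hence is not affordable.
\end{proof}

\section{A spread of $\frac{17}{16}$}
\label{sec:three}

This section proves Theorem~\ref{thm:three}. The eight items, which we call the {\em core}, have the following values for all agents.
$$\left(
  \begin{array}{cccc}
    6 & 6 & 6 & {\bf 15} \\
    4 & 4 & 4 & 4 \\
  \end{array}
\right)$$
The corner item of value~15 is denoted by $c$. The other seven items form the set $B$. They have even values, and their total value is~34. A subset of $B$ is {\em good} if its value is~16.

\begin{lemma}
\label{lem:cover}
Under any prices, some good bundle costs at most $\frac{8}{17}p(B)$.
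\end{lemma}

\begin{proof}
List each of the twelve bundles with values $(6,6,4)$ once, and list the bottom row five times. These 17 bundles are good. An item of value~6 appears $2 \cdot 4 = 8$ times, and an item of value~4 appears $3 + 5 = 8$ times. Apply Proposition~\ref{pro:average}.
\end{proof}

\begin{lemma}
\label{lem:parity}
Among any three disjoint subsets of the core, one either has value less than~15, or equals $\{c\}$.
\end{lemma}

\begin{proof}
Suppose that all three have value at least~15. Two of them avoid $c$. Their values are even, and hence are at least~16. This leaves a value of at most~2 from $B$, which is less than the value of any item. So the third subset contains no item of $B$, and must be $\{c\}$.
\end{proof}

We combine the two lemmas in a form that will be used again in Section~\ref{sec:identical}.

\begin{lemma}
\label{lem:core}
Consider an equilibrium of a market that contains the core. Suppose that three agents value the core as above and hold only core items, and that all other agents together spend at most $\zeta$ on core items. Then the three agents can be named $i,j,j'$ so that
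$$b_j + b_{j'} + \zeta > \frac{17}{8} b_i.$$
\end{lemma}

\begin{proof}
Let $i$ be an agent whose bundle is as in Lemma~\ref{lem:parity}. If $A_i = \{c\}$, then $B$ is held by other agents, and so $p(B) \le b_j + b_{j'} + \zeta$. If $v_i(A_i) < 15$, then $p(c) > b_i$. As the whole core costs at most $b_i + b_j + b_{j'} + \zeta$, we get the same bound on $p(B)$.

In both cases, agent $i$ prefers every good bundle to $A_i$. Lemma~\ref{lem:cover} then implies that $b_i < \frac{8}{17}p(B)$.
\end{proof}

We now prove Theorem~\ref{thm:three}.

\medskip
\begin{proof}
Let the market consist of the core and three agents. If an equilibrium exists, Lemma~\ref{lem:core} with $\zeta = 0$ gives $b_j + b_{j'} > \frac{17}{8}b_i$. Hence one of $b_j$ and $b_{j'}$ exceeds $\frac{17}{16}b_i$.
\end{proof}

\section{Any number of agents with identical valuations}
\label{sec:identical}

To prove Theorem~\ref{thm:identical}, we add one auxiliary item for each additional agent. An agent who holds an auxiliary item could use her remaining money in the core. We choose the values so that competition for the auxiliary items leaves her almost no money.

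\medskip
\begin{proof}
Add to the core the items $g_1, \ldots, g_{n-3}$, where $g_k$ has value $50 \cdot 2^{n-3-k}$. The core has value~49, so $g_k$ is worth more than the core and all later auxiliary items together. Let $\gamma = \frac{b_n}{100}$, and suppose that an equilibrium exists.

We show by induction on $k \le n-3$ that agent $k$ holds $g_k$, and that $p(g_k) > b_{k+1}$. By the inductive hypothesis, each agent $j < k$ spends less than $b_j - b_{j+1} \le \gamma$ on items other than $g_j$. An agent $j \ge k$ who does not hold $g_k$ prefers $\{g_k\}$ to her bundle, and therefore $p(g_k) > b_j$. There is such an agent, so $p(g_k) > b_n > \gamma$, and the holder of $g_k$ is one of the agents $k, \ldots, n$. Her budget is at least $p(g_k)$, and so it is strictly larger than the budgets of the others among these agents. Hence she is agent $k$, and $p(g_k) > b_{k+1}$.

It follows that the last three agents hold only core items, and that a core item held by any other agent costs less than $\gamma$. Lemma~\ref{lem:core} thus applies with $\zeta = 8\gamma$. Among the last three agents, any two budgets sum to at most twice the third budget plus $3\gamma$. We obtain
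$$\frac{17}{8}b_i < 2b_i + 11\gamma \le 2.11 \, b_i,$$
which is a contradiction.
\end{proof}

Corollary~\ref{cor:random} follows easily.

\medskip
\begin{proof}
Divide $[1,K]$ into $J = \lceil 200(K-1) \rceil$ intervals of equal length. If every interval contains a budget, then consecutive budgets differ by at most $\frac{1}{100} \le \frac{b_n}{100}$, and there is no equilibrium. The probability that some interval contains no budget is at most $J(1 - \frac{1}{J})^n$.
\end{proof}

\section{Spreads that approach two}
\label{sec:two}

This section proves Theorem~\ref{thm:two}. Let $k = \lfloor \frac{n}{2} \rfloor - 2 \ge 1$ and $\delta = \frac{1}{k+1}$, and fix $1 \le \rho < 2 - \delta$. Let $N$ be a large multiple of $2(k+1)$. Asymptotic notation in this section refers to $N \to \infty$, and its bounds depend only on $n$ and $\rho$.

There are $k+1$ {\em pairs} of agents, each made of a {\em buyer} and her {\em partner}. The remaining two or three agents are called {\em idle}. The items are of three kinds, and all values not specified below are~0.

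\begin{itemize}
\item {\em Grains.} Each pair has its own $2N$ grains, each of value~1 to both members of the pair.
\item {\em Rungs.} The rungs $h_1, \ldots, h_k$ form the ladder. Every buyer values $h_r$ at $x_r = N + (r-1)\delta N$.
\item {\em Fillers.} There are $N$ fillers, each of value $\frac{1}{N+1}$ to every agent. Together they are worth less than one grain.
\end{itemize}

The idea is as follows. Some buyer has no rung, and she forces the price of every rung up to about~1. A buyer who holds a rung can step down the ladder and buy grains instead, so the grains of her pair cost about~2 in total, or more. Her partner cannot pay for all of them, and hence the buyer holds some grains herself. But then she can sell these grains and step up the ladder, which forces the next rung to be more expensive. The fillers only serve to keep agents from spending money on items that they do not value.

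Suppose for contradiction that there is an equilibrium with all budgets in $[1,\rho]$.

\begin{lemma}
\label{lem:waste}
Every agent spends $O(\frac{1}{N})$ on items that have value~0 for her.
\end{lemma}

\begin{proof}
All items together cost at most $2n$, so every idle agent can afford $\lfloor \frac{N}{2n} \rfloor$ fillers. She values nothing else, and hence holds at least this many. One of them costs $O(\frac{1}{N})$. For every agent there is an idle agent other than herself, and she can exchange all her worthless items for that agent's cheapest filler.
\end{proof}

Consider one pair. Let $s$ and $s'$ be the numbers of its grains held by the buyer and by the partner. By Lemma~\ref{lem:waste}, these grains cost at most $2\rho + o(1) < 4$ in total. Hence the partner can afford $\frac{N}{2}$ of them, which implies that $s' \ge \frac{N}{2}$. Let $\mu$ be the average price of the $s'$ grains that she holds.

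\begin{lemma}
\label{lem:grains}
The following hold for every pair.
\begin{enumerate}
\item Any $\ell$ grains of the pair that are not held by the partner cost at least $(\ell - 4)\mu$.
\item If $s' \le N$, then $\mu \ge \frac{1 - o(1)}{N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\ell \le 2N \le 4s'$, the $\ell$ grains can be split into at most four nonempty parts of size at most $s'$. The partner can exchange her $\ell' - 1$ most expensive grains for a part of size $\ell'$. So this part costs at least $(\ell'-1)\mu$, and summing over the parts proves item~1.

If $s' \le N$, then at least $N$ grains of the pair are not held by the partner, and the cheapest of them costs at most $\frac{4}{N}$. This grain together with her $s'$ grains is better than her bundle. Hence $s'\mu + \frac{4}{N} > 1$, which proves item~2.
\end{proof}

\begin{lemma}
\label{lem:seed}
Every rung costs at least $1 - o(1)$. Every rung is held by a buyer, and no buyer holds two rungs.
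\end{lemma}

\begin{proof}
There are $k+1$ buyers and only $k$ rungs. Consider a pair whose buyer holds no rung. If $s \le N-1$, then her bundle is worth less than $N \le x_r$, and so $p(h_r) > 1$ for every $r$. Otherwise $s' \le N$. The buyer can then exchange $N-1$ of her grains for $h_r$, and Lemma~\ref{lem:grains} gives $p(h_r) > (N-5)\mu \ge 1 - o(1)$. The remaining statements follow from Lemma~\ref{lem:waste} and from $\rho < 2$.
\end{proof}

For convenience, let $h_0$ stand for holding no rung, with $x_0 = 0$ and $p(h_0) = 0$.

\begin{lemma}
\label{lem:climb}
Let $1 \le r \le k$, and suppose that $p(h_r) - p(h_{r-1}) \ge \frac{x_r - x_{r-1}}{N} - o(1)$. Then the holder of $h_r$ also holds a set of $\delta N - 1$ grains of her pair, and this set costs at least $\delta - o(1)$.
\end{lemma}

\begin{proof}
Consider the pair of the holder of $h_r$. We first show that $\mu \ge \frac{1-o(1)}{N}$. If $s' \le N$, this is given by Lemma~\ref{lem:grains}. Otherwise, $s' \ge N + 1 \ge x_r - x_{r-1} + 1$. The buyer does not hold $h_{r-1}$ when $r \ge 2$. So she can exchange $h_r$ for $h_{r-1}$ together with the $x_r - x_{r-1} + 1$ cheapest grains of her partner. This gives
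$$(x_r - x_{r-1} + 1)\mu > p(h_r) - p(h_{r-1}).$$
As $x_r - x_{r-1} \ge \delta N$, the bound on $\mu$ follows.

The partner spends $s'\mu \le \rho$ on grains, and so $s' \le (\rho + o(1))N$. Agents outside the pair spend $O(\frac{1}{N})$ on its grains, and by item~1 of Lemma~\ref{lem:grains} they hold only $O(1)$ of them. Hence $s \ge (2 - \rho - o(1))N$, which is at least $\delta N$ for large $N$. By the same item, any $\delta N - 1$ of the buyer's grains cost at least $(\delta N - 5)\mu \ge \delta - o(1)$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:two}.

\medskip
\begin{proof}
By Lemma~\ref{lem:seed}, the hypothesis of Lemma~\ref{lem:climb} holds for $r = 1$. Suppose that it holds for some $r < k$. The holder of $h_r$ can exchange $h_r$ and $\delta N - 1$ grains for $h_{r+1}$. Hence $p(h_{r+1}) - p(h_r) \ge \delta - o(1)$, which is the hypothesis for $r+1$.

It follows that $p(h_k) \ge 1 + (k-1)\delta - o(1)$. By Lemma~\ref{lem:climb}, the holder of $h_k$ spends at least $\delta - o(1)$ on grains as well. Her total spending is at least $1 + k\delta - o(1) = 2 - \delta - o(1)$. For large $N$ this exceeds $\rho$, a contradiction.
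\end{proof}

\section{Unbounded spread for unequal entitlements}
\label{sec:unbounded}

This section proves Theorem~\ref{thm:unbounded}. The construction of Section~\ref{sec:two} stops at~2 because a partner with twice the minimum budget can buy all the grains. We now use a partner whose entitlement is far too small for that. In addition, two agents with very large entitlements fix the prices along the ladder, and the buyer's values along the ladder are convex. Wherever the buyer stands on the ladder, the option of stepping down forces grains to be expensive. At such a price, convexity makes her prefer to sell all her grains and step up.

We may assume that $\rho$ is an integer. Set
$$R = 8\rho^3, \quad t = 300R^2, \quad T = Rt^2, \quad N = \frac{t^4}{4}, \quad H = T(T+1), \quad C = 12\rho H.$$
There are $C$ {\em coins}, $N$ {\em grains}, and two copies of a {\em rung} $h_j$ for each $1 \le j \le T$. We call $j$ the {\em height} of $h_j$. The heights of all rungs sum to $H$. There are two {\em large} agents $L_1$ and $L_2$, an {\em intermediate} agent $I$, a {\em small} agent $S$, and $n-4$ {\em extra} agents. Their values and entitlements are as follows.

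\begin{center}
\begin{tabular}{l|ccc|c}
 & coin & $h_j$ & grain & entitlement \\
\hline
$L_1$, $L_2$ & $1$ & $j$ & $0$ & $C$ \\
$I$ & $0$ & $j^2$ & $1$ & $4\rho^2t^2$ \\
$S$ & $0$ & $0$ & $1$ & $4\rho^2t$ \\
extra & $0$ & $0$ & $1$ & $1/(2\rho n)$ \\
\end{tabular}
\end{center}

Suppose for contradiction that there is an equilibrium with $E_i \le b_i \le \rho E_i$ for all $i$. We first extract what we need from the large agents.

\begin{lemma}
\label{lem:unit}
There is a number $a$ with $\frac{1}{2} \le a \le 4\rho^2$ such that:
\begin{enumerate}
\item A rung $h_j$ that is held by a large agent costs less than $(j+1)a$.
\item Each large agent spends less than $a$ on grains.
\item If the heights of the rungs held by $I$ sum to $x$, then these rungs cost at least $(x-1)a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The budgets sum to at most $3\rho C$. Hence the $4H$ cheapest coins cost at most $\frac{4H}{C} \cdot 3\rho C = C$, and both large agents can afford them. Rungs contribute at most $H$ to the value of a large agent, so each large agent holds at least $3H$ coins. For each of the two, consider the average price of her coins, and let $a$ be the larger average. Then $a \le \frac{\rho C}{3H} = 4\rho^2$.

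A large agent can exchange a rung $h_j$ for the $j+1$ cheapest coins of the other large agent. This proves item~1. She can also exchange all her grains for the cheapest coin of the other large agent. This proves item~2, and moreover shows that her spending on grains and her unspent money sum to less than $a$. Item~3 is trivial if $x = 0$. Otherwise, the large agent whose average is $a$ can exchange her $x-1$ most expensive coins for the rungs of $I$, which proves item~3.

Finally, we account for the budget of $L_1$. Her coins cost at most $Ca$. Her rungs cost at most $2Ha$, by item~1. The rest of her budget is less than $a$. So $C \le (C + 2H + 1)a \le 2Ca$, and $a \ge \frac{1}{2}$.
\end{proof}

Divide all prices and budgets by $a$, so that from now on $a = 1$. Denote the budget of $I$ by $b$, and that of $S$ by $\beta$. Then
$$t^2 \le b \le Rt^2, \qquad t \le \beta \le Rt,$$
and the budgets of the extra agents sum to at most~1.

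Let $d$ be the number of grains held by $I$, let $y$ be their total price, and let $z = b - y$. By item~3 of Lemma~\ref{lem:unit}, the heights of the rungs of $I$ sum to at most $z + 1$. Therefore
\begin{equation}
\label{eq:value}
v_I(A_I) \le (z+1)^2 + d.
\end{equation}

\begin{lemma}
\label{lem:rung}
For every real $u$ with $0.6b \le u \le b$, there is a rung of price at most $u$ whose value to $I$ is at least $(u-2)^2$.
\end{lemma}

\begin{proof}
Let $j = \lfloor u \rfloor - 1$, so that $u - 2 < j \le T$. As $2j > 1.2b - 4 > b + 1 \ge z + 1$, agent $I$ does not hold both copies of $h_j$. Consider a copy that she does not hold. If it is held by a large agent, it costs less than $j + 1 \le u$. Otherwise it costs at most $Rt \le 0.6t^2 \le u$.
\end{proof}

The next two lemmas express the options of stepping up and of stepping down.

\begin{lemma}
\label{lem:up}
We have $z \ge 0.8b$ and $d \ge 2zy + y^2 - 6b$.
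\end{lemma}

\begin{proof}
Lemma~\ref{lem:rung} with $u = b$, together with~(\ref{eq:value}), gives
$$(z+1)^2 + d \ge (b-2)^2.$$
As $d \le N \le \frac{b^2}{4}$, we get $(z+1)^2 \ge 0.75b^2 - 4b$. This is larger than $(0.8b+1)^2$ because $b > 100$, and so $z \ge 0.8b$. Also, $d \ge b^2 - z^2 - 4b - 2z + 3$. The second claim follows, since $b^2 - z^2 = 2zy + y^2$ and $z \le b$.
\end{proof}

\begin{lemma}
\label{lem:down}
We have $d \ge \frac{t^4}{5}$ and $2zy > d\left(1 - \frac{6}{t}\right)$.
\end{lemma}

\begin{proof}
Let $r = N - d$ be the number of grains not held by $I$. These grains cost less than $\beta + 3$ in total: less than~1 for each large agent, at most $\beta$ for $S$, and at most~1 for the extra agents. Let $u = z - \beta - 3$. By Lemma~\ref{lem:up}, $u \ge 0.8b - Rt - 3 \ge 0.6b$. Agent $I$ can afford all $N$ grains together with the rung that Lemma~\ref{lem:rung} provides for $u$. Comparing with~(\ref{eq:value}),
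$$r \le (z+1)^2 - (z - \beta - 5)^2 = (\beta+6)(2z - \beta - 4).$$
Hence
$$r + 1 \le 2z(\beta + 6) \le 4R^2t^3 = \frac{t^4}{75}.$$
In particular, $d = N - r \ge \frac{t^4}{5}$, and $d \ge r+1$.

Agent $S$ holds at most $r$ grains and values nothing else. So she cannot afford the $r+1$ cheapest grains of $I$, which means that $\frac{r+1}{d}\,y > \beta$. Together with $r + 1 \le 2z(\beta+6)$ and $\beta \ge t$, this gives
$$2zy > \frac{d\beta}{\beta + 6} \ge d\left(1 - \frac{6}{t}\right).$$
\end{proof}

We now complete the proof of Theorem~\ref{thm:unbounded}.

\medskip
\begin{proof}
Combining Lemmas~\ref{lem:up} and~\ref{lem:down},
$$y^2 < \frac{6d}{t} + 6b \le 1.5t^3 + 6Rt^2 \le 2t^3.$$
On the other hand, Lemma~\ref{lem:down} and $z \le Rt^2$ imply that
$$y > \frac{t^4}{5} \cdot \frac{1 - 6/t}{2Rt^2} \ge \frac{t^2}{11R}.$$
Thus $y^2 > \frac{t^4}{121R^2} = \frac{300}{121}t^3 > 2t^3$, a contradiction.
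\end{proof}

\begin{remark}
For four agents, both the number of items and the ratio $\kappa = \max_i E_i / \min_i E_i$ in this construction are polynomial in $\rho$. Hence $\Spread(E)$ can be as large as $\kappa^{\Omega(1)}$. Conversely, multiplying the prices and budgets of Theorem~\ref{thm:upper} by $\max_i E_i$ shows that $\Spread(E) \le (2n+2)\kappa$ for every $E$.
\end{remark}

\section{An equilibrium with budgets in $[1, 2n+2]$}
\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. We use the following guarantee for the output of the market algorithm of~\cite{BKV18}. In the terminology of that paper, the output is a maximum bang per buck allocation that is $3\varepsilon$-price envy-free up to one good.

\begin{theorem}[\cite{BKV18}]
\label{thm:BKV}
Let $0 < \varepsilon < 1$ and $m \ge n$, and suppose that every item value is of the form $(1+\varepsilon)^j$ for an integer $j \ge 0$. Then there are an allocation $A$, positive prices $q$ and positive numbers $\alpha_1, \ldots, \alpha_n$ such that:
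\begin{enumerate}
\item $\alpha_i v_i(g) \le q(g)$ for every agent $i$ and item $g$, with equality if $g \in A_i$.
\item Every nonempty bundle of $A$, after removing its most expensive item, costs at most $(1+3\varepsilon)\min_i q(A_i)$.
\end{enumerate}
\end{theorem}

These prices form an equilibrium with the budgets $q(A_i)$. However, a single expensive item can make the ratio among these budgets arbitrarily large. We prove Theorem~\ref{thm:upper} by discounting the expensive items, so that no agent can afford a larger discount than the one that she already has.

\medskip
\begin{proof}
If $m < n$, give agent $i$ the budget $2 - \frac{i}{n}$. Let agents $1, \ldots, m$ in turn pick a favorite remaining item, and price each item at the budget of its holder. No agent can afford two items, or an item picked before her turn. So this is an equilibrium.

Suppose that $m \ge n$. Make all values positive by a small perturbation, scale them to be at least~1, and round them up to powers of $1+\varepsilon$. If $\varepsilon$ is small enough, the new valuation functions refine the original ones, and by Proposition~\ref{pro:refine} it suffices to treat them. We also take $\varepsilon < \frac{1}{3n}$, and set $\theta = 1 + \frac{1}{n}$.

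Apply Theorem~\ref{thm:BKV}. No bundle is empty, as otherwise item~2 would give $m < n$. Scale $q$ and the $\alpha_i$ so that $\min_i q(A_i) = 1$. Every bundle then costs less than $\theta$ after removing its most expensive item. Call an item {\em expensive} if its price exceeds $n+1$. A bundle contains at most one expensive item, and a cheapest bundle contains none. So the prices of the expensive items can be listed as $q_1 \le \ldots \le q_\ell$, with $\ell \le n-1$. Set $p_0 = q_0 = n+1$ and
$$p_j = p_{j-1} + \min\{q_j - q_{j-1}, \theta\} \qquad (1 \le j \le \ell).$$
Let $p$ price the $j$th expensive item at $p_j$, and agree with $q$ on all other items. The discounts $D_j = q_j - p_j$ are nondecreasing in $j$, and $D_0 = 0$. Set $b_i = p(A_i)$.

Consider agent $i$, and let $j$ be the index of her expensive item, with $j = 0$ if she has none. Then
$$1 \le b_i < p_j + \theta \le n + 1 + n\theta = 2n+2.$$
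Under $p$ every expensive item still costs more than $n+1$, so she cannot afford two of them. If $D_{j'} > D_j$, then $j' > j$ and one of the increments between $p_j$ and $p_{j'}$ equals $\theta$. Hence $p_{j'} \ge p_j + \theta > b_i$, and she cannot afford the $j'$th expensive item. Consequently, every bundle $Y$ with $p(Y) \le b_i$ satisfies
$$\alpha_i v_i(Y) \le q(Y) \le p(Y) + D_j \le b_i + D_j = q(A_i) = \alpha_i v_i(A_i).$$
Thus $A$ and $p$ form an equilibrium with the budgets $b_i$.
\end{proof}

\section{Discussion}

For equal entitlements, we now know that $\Spread(n) = 1$ holds only for $n \le 2$. We have not determined the order of growth of $\Spread(n)$. Theorems~\ref{thm:two} and~\ref{thm:upper} place it between $2 - O(\frac{1}{n})$ and $2n+2$, and the main remaining question is whether it is bounded by an absolute constant. The construction of Section~\ref{sec:unbounded} does not decide this, because it relies on agents whose budgets are far apart.

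For unequal entitlements, Theorem~\ref{thm:unbounded} needs four agents, two of whom serve only to fix the prices of the rungs. We do not know whether the spread can be unbounded with three agents.

Finally, three additive agents have an equilibrium for almost all budgets when there are four items~\cite{SH20}, and by Theorem~\ref{thm:three} this fails when there are eight. The smallest number of items for which it fails remains to be found.

\begin{thebibliography}{99}

\bibitem{BEF21} Moshe Babaioff, Tomer Ezra, Uriel Feige:
Fair-Share Allocations for Agents with Arbitrary Entitlements. EC 2021.

\bibitem{BNT19} Moshe Babaioff, Noam Nisan, Inbal Talgam-Cohen:
Competitive Equilibrium with Generic Budgets: Beyond Additive. arXiv:1911.09992 (2019).

\bibitem{BNT21} Moshe Babaioff, Noam Nisan, Inbal Talgam-Cohen:
Competitive Equilibrium with Indivisible Goods and Generic Budgets. Mathematics of Operations Research 46(1): 382--403 (2021). arXiv:1703.08150.

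\bibitem{BK19} Siddharth Barman, Sanath Kumar Krishnamurthy:
On the Proximity of Markets with Integral Equilibria. AAAI 2019.

\bibitem{BKV18} Siddharth Barman, Sanath Kumar Krishnamurthy, Rohit Vaish:
Finding Fair and Efficient Allocations. EC 2018: 557--574.

\bibitem{Budish11} Eric Budish:
The Combinatorial Assignment Problem: Approximate Competitive Equilibrium from Equal Incomes. Journal of Political Economy 119(6): 1061--1103 (2011).

\bibitem{EG26} Tomer Ezra, Tamar Garbuz:
Fair Share Allocations for Almost All Agents. arXiv:2609.33234 (2026).

\bibitem{FG26} Uriel Feige, Vadim Grinberg:
Asymptotic Inapproximability Bounds for MMS Allocations. arXiv:2612.06238 (2026).

\bibitem{FST21} Uriel Feige, Ariel Sapir, Laliv Tauber:
A Tight Negative Example for MMS Fair Allocations. WINE 2021: 355--372. arXiv:2104.04977.

\bibitem{KPW18} David Kurokawa, Ariel D. Procaccia, Junxing Wang:
Fair Enough: Guaranteeing Approximate Maximin Shares. J. ACM 65(2): 8:1--8:27 (2018).

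\bibitem{LLTWZ26} Zehan Lin, Shengxin Liu, Biaoshuai Tao, Xiaowei Wu, Yuhao Zhang:
$(1-\varepsilon)$-MMS Allocations. arXiv:2611.33052 (2026).

\bibitem{SH20} Erel Segal-Halevi:
Competitive Equilibrium for Almost All Incomes: Existence and Fairness. Autonomous Agents and Multi-Agent Systems 34 (2020). arXiv:1705.04212.

\end{thebibliography}

\end{document}
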